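\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title{Diophantine Equations in Chen Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

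\begin{document}
\begin{abstract}
We prove that a nonsingular system of $R$ forms of degree $d\geq 2$ in at least $R(R+1)(d-1)2^{d+4}$ variables satisfies a local-global principle in Chen primes. The underlying lower bound also holds for singular systems of large Birch rank, and so extends the solubility theorem of Cook and Magyar from primes to Chen primes. The main step is to show that, in each single variable, the number of solutions is controlled by polynomial phases.
\end{abstract}
\maketitle

\section{Introduction}
It is expected that there are infinitely many twin primes, and that they solve every sufficiently nondegenerate equation in many variables that has no local obstruction. A close approximation to the first statement is the theorem of Chen \cite{chen}. We call a prime $p$ a \emph{Chen prime} if $p+2$ is a product of at most two primes, none of them smaller than $p^{1/8}$, and we write $\mathcal{C}$ for the set of these primes.

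Linear equations in Chen primes are well understood, with slightly different values in place of $1/8$. Green and Tao \cite{gt1} found three term progressions, Matomäki and Shao \cite{ms} proved the analogue of Vinogradov's theorem, and Bienvenu, Shao, and Teräväinen \cite{bst} treated all systems of finite complexity. We consider the nonlinear problem
\begin{align}\label{system}
\bF(\bx)=\bN,
\end{align}
where $\bF=(F_1,\dots,F_R)$ consists of integral forms of degree $d\geq 2$ in $n$ variables. The Birch rank $\rk\bF$ is the codimension of the set of $\bx\in\mathbb{C}^n$ at which the Jacobian of $\bF$ has rank less than $R$. The system is \emph{nonsingular} if this set contains no zero of $\bF$ other than the origin. Birch \cite{birch} solved \eqref{system} in integers, under local conditions, when $\rk \bF$ exceeds
\begin{align*}
K=R(R+1)(d-1)2^{d-1}.
\end{align*}
Cook and Magyar \cite{cm} solved it in primes when $\rk\bF$ is large in terms of $d$ and $R$. For nonsingular systems Liu and Zhao \cite{lz} showed that $n\geq d^24^{d+2}R^5$ suffices; see also \cite{yam}, \cite{lx}, and \cite{dy}. Nonlinear equations in primes $p$ with $p+2$ almost prime have been studied in diagonal cases, for example by Tolev \cite{tol}. We know of no earlier result in Chen primes for general forms of any degree $d\geq2$.

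Let $\mathcal{B}\subset(0,1)^n$ be a product of closed intervals and $\mathcal{U}_p=\{x\in\mathbb{Z}_p: p\nmid x(x+2)\}$. The local densities of our problem are $\mathfrak{S}(\bN)=\prod_p\sigma_p(\bN)$ and $\mathfrak{J}$, where
\begin{align*}
\sigma_p(\bN)&=\lim_{k\to\infty}p^{kR}\,\frac{\vol\{\bx\in\mathcal{U}_p^n:\bF(\bx)\equiv\bN\ (p^k)\}}{\vol \mathcal{U}_p^n},\\
\mathfrak{J}(\mathbf{t})&=\int_{\mathbb{R}^R}\int_{\mathcal{B}}e\bigl(\bg\cdot(\bF(\bx)-\mathbf{t})\bigr)\,d\bx\,d\bg.
\end{align*}
We prove the following unconditional lower bound.

\begin{theorem}\label{MT}
Assume that $\bF$ is nonsingular and $n\geq 32K$, or that $\rk\bF$ is sufficiently large in terms of $d$ and $R$. Let $A>0$. For large integers $X$, uniformly in $\bN\in\mathbb{Z}^R$, we have
\begin{align*}
\#\{\mathbf{p}\in\mathcal{C}^n\cap X\mathcal{B}:\bF(\mathbf{p})=\bN\}\geq\frac{X^{n-Rd}}{(5\log X)^{2n}}\Bigl(\mathfrak{S}(\bN)\mathfrak{J}(X^{-d}\bN)-O\bigl((\log X)^{-A}\bigr)\Bigr).
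\end{align*}
\end{theorem}

This is the order of magnitude that is conjectured for twin primes. For nonsingular systems it has the following consequences.

\begin{cor}\label{cor}
Let $\bF$ be nonsingular and $n\geq R(R+1)(d-1)2^{d+4}$.
\begin{enumerate}
\item The system $\bF(\bx)=\mathbf{0}$ has solutions in Chen primes with arbitrarily large least coordinate if and only if it has a solution in positive real numbers and a solution in $\mathcal{U}_p^n$ for every $p$.
\item If $R=1$ and $F$ takes a positive value on $(0,\infty)^n$, then every sufficiently large integer that lies in $F(\mathcal{U}_p^n)$ for all $p$ is a value of $F$ at Chen primes.
\end{enumerate}
\end{cor}

Thus $128$ variables suffice for a quadratic form and $512$ for a cubic form. We have not optimised the constant $32$. The rest of this introduction describes the proof and the sources of its ingredients.

\subsection*{Circle Method and Polynomial Phases}
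For real functions $f_1,\dots,f_n$ on $[X]=\{1,\dots,X\}$ we put
\begin{align*}
\Sigma(f_1,\dots,f_n)=\sum_{\substack{\bx\in[X]^n\\ \bF(\bx)=\bN}}f_1(x_1)\cdots f_n(x_n).
\end{align*}
With $\EE$ denoting an average, we use the norms
\begin{align*}
\|f\|_1=\EE_{m\in[X]}|f(m)|,\qquad \|f\|_u=\sup_{\deg g\leq d}\bigl|\EE_{m\in[X]}f(m)e(g(m))\bigr|,
\end{align*}
where $g$ runs over real polynomials. We show that $\Sigma$ is small as soon as \emph{one} of the functions has small $u$-norm, the others being arbitrary bounded weights. As in \cite{cm} and \cite{lz}, we divide the variables into blocks and remove weights by Cauchy's inequality. We do this so that four copies of the system appear. Birch's estimate then localises three of the four frequencies. For the last one a fourth moment is available where a second moment would be enough, and this surplus gives the saving.

\subsection*{Minorants in Many Variables}
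No asymptotic formula for Chen primes is known. What the sieve provides is a minorant $\nu\leq 1_{\mathcal{C}}$ that takes negative values, and such minorants cannot be multiplied. The vector sieve of Brüdern and Fouvry \cite{bf} would need a minorant and a majorant whose means have ratio greater than $1-1/n$, which is far out of reach.

We use Grimmelt's device \cite{gri} of replacing a minorant by a non-negative model $\cT$. If $\|\nu-\cT\|_u$ is small, then
\begin{align*}
\Sigma(1_{\mathcal{C}},1_{\mathcal{C}},\dots,1_{\mathcal{C}})\geq\Sigma(\nu,1_{\mathcal{C}},\dots,1_{\mathcal{C}})\approx\Sigma(\cT,1_{\mathcal{C}},\dots,1_{\mathcal{C}}).
\end{align*}
All weights on the right are again non-negative, so we can move on to the next variable. At each stage we have exponential sum information about only one of the weights. This is why we need control by a single variable.

\subsection*{Choice of Model}
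We sift out the primes below $\exp(\sqrt{\log X})$ exactly and apply Chen's sieve only to the larger ones. The model is then a slowly varying multiple of the indicator function of those $m$ for which $m(m+2)$ has no small prime factor. For the binary Goldbach problem, Grimmelt and Teräväinen \cite{grt} constructed a non-negative model for Chen primes with respect to linear phases. For polynomial phases we need estimates of Bombieri--Vinogradov type. These are due to Matomäki \cite{mat} in degree one and to Shao and Teräväinen \cite{st} in general. We prove the variants that we require by their method.

\subsection*{Structure}
Section 2 contains the counting argument. In section 3 we compare sieve weights with rough numbers, and in section 4 we count the solutions of \eqref{system} in rough numbers. In section 5 we construct the minorant and deduce Theorem \ref{MT} and Corollary \ref{cor}.

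Throughout, $L=\log X$, the letter $p$ denotes a prime, and $m\sim M$ means $M\leq m<2M$. We write $U\lessapprox V$ for $U\ll L^{O(1)}V$. The exponents in a conclusion may depend on those in the hypotheses. An estimate that contains $L^{-A}$ holds for every fixed $A$. Implied constants never depend on $X$ or $\bN$. We assume the hypothesis of Theorem \ref{MT} from now on.

\section{The Circle Method with Minorants for Forms}
The aim of this section is the following statement.

\begin{prop}[Circle Method]\label{prop}
Let $\delta>0$. For $1\leq i\leq n$ let $a_i,\cT_i:[X]\to\mathbb{R}_{\geq0}$ and $\nu_i:[X]\to\mathbb{R}$ satisfy the following conditions.
\begin{itemize}
\item \textsc{Minorization:} $\nu_i(m)\leq a_i(m)$ for all $m$.
\item \textsc{Size:} $\|a_i\|_\infty+\|\cT_i\|_\infty+\|\nu_i\|_1\lessapprox1$.
\item \textsc{Closeness:} $\|\nu_i-\cT_i\|_u\leq\delta$.
\end{itemize}
Then
\begin{align*}
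\Sigma(a_1,\dots,a_n)\geq\Sigma(\cT_1,\dots,\cT_n)-O\bigl(\delta^{1/26}X^{n-Rd}L^{O(1)}\bigr).
\end{align*}
\end{prop}

For a system $\bG$ of $R$ integral forms of degree $d$ in $s$ variables and $\ba\in\mathbb{T}^R$ we set
\begin{align*}
W_{\bG}(\ba)=\sup_{\mathcal{Q},\,g}X^{-s}\Bigl|\sum_{\bx\in\mathcal{Q}}e\bigl(\ba\cdot\bG(\bx)+g(\bx)\bigr)\Bigr|.
\end{align*}
Here $\mathcal{Q}\subset[X]^s$ runs over boxes and $g$ over real polynomials of degree less than $d$. Let $\mathfrak{M}(Q)$ be the set of $\ba$ with $\|r\ba\|\leq QX^{-d}$ for some integer $1\leq r\leq Q$, where $\|\cdot\|$ is the distance to the nearest integer vector in the maximum norm.

\begin{lemma}[Birch]\label{birch}
If $1\leq Q\leq X^{R(d-1)}$ and $\ba\notin\mathfrak{M}(Q)$, then $W_{\bG}(\ba)\lessapprox Q^{-(R+1)\rk\bG/K}$. If $\vartheta\rk\bG\geq K$, then
\begin{align*}
\int_{\mathbb{T}^R}W_{\bG}(\ba)^\vartheta\,d\ba\lessapprox X^{-Rd}.
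\end{align*}
\end{lemma}
\begin{proof}
The first claim is proved in sections 2 and 3 of \cite{birch}. We recall the steps, since we need the loss to be logarithmic. Let $\Psi(\bh)$ be the $R\times s$ matrix of multilinear forms in $\bh=(\bh_1,\dots,\bh_{d-1})$ attached to $\bG$. Let $\mathcal{N}(U)$ count the integral $\bh$ with $|\bh|\leq U$ and $\|\ba\Psi(\bh)\|\leq U^{d-1}X^{-d}$. Weyl differencing, which removes $g$, and Davenport's shrinking lemma give for $1\leq U\leq X$
\begin{align*}
W_{\bG}(\ba)^{2^{d-1}}\lessapprox X^{-(d-1)s}\mathcal{N}(X)\ll U^{-(d-1)s}\mathcal{N}(U).
\end{align*}
Take $U=cQ^{1/(R(d-1))}$ with $c$ small; if $U<1$ the claim is trivial. If $\Psi(\bh)$ had rank $R$ for some $\bh$ counted by $\mathcal{N}(U)$, Cramer's rule would give $\ba\in\mathfrak{M}(Q)$. So all these $\bh$ lie on the variety where $\Psi$ has rank less than $R$. Intersecting with the diagonal shows that its codimension is at least $\rk\bG$. Hence $\mathcal{N}(U)\ll U^{(d-1)s-\rk\bG}$, as required.

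The measure of $\mathfrak{M}(Q)$ is $O(Q^{R+1}X^{-Rd})$. For $Q=X^{R(d-1)}$ this also bounds the measure of the whole torus. The second claim follows by summing over dyadic $Q$.
\end{proof}

We next choose the blocks.

\begin{lemma}\label{blocks}
We have $\rk\bF\geq31K$. For every $j$ the variables can be arranged as $\bx=(t,\bu,\by,\bz)$ with $t=x_j$, in such a way that the systems
\begin{align*}
\bG_0&=\bF(0,\bu,\by,\bz)-\bF(0,\bu',\by,\bz),\\
\bG_1&=\bF(0,\mathbf{0},\by,\bz)-\bF(0,\mathbf{0},\by',\bz),\\
\bG_2&=\bF(0,\mathbf{0},\by,\bz)-\bF(0,\mathbf{0},\by,\bz')
\end{align*}
satisfy $\rk\bG_0\geq K$ and $\rk\bG_1,\rk\bG_2\geq13K$.
\end{lemma}
\begin{proof}
For $I\subset[n]$ let $Z_I\subset\mathbb{C}^n$ be the set where the columns of the Jacobian of $\bF$ with index in $I$ have rank less than $R$, and let $c(I)$ be its codimension. Then $Z_I$ is the union, over $\bb\in\mathbb{P}^{R-1}(\mathbb{C})$, of the cones defined by $\partial_i(\bb\cdot\bF)=0$ for $i\in I$. Imposing the other $n-|I|$ equations on such a cone gives a subset of $Z_{[n]}$. Therefore
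\begin{align}\label{codim}
c(I)>\rk\bF-(n-|I|)-R.
\end{align}
Let $I_0,I_1,I_2$ be the index sets of $\bu,\by,\bz$. If the Jacobian of $\bG_0$ has rank less than $R$, then $(0,\bu,\by,\bz)\in Z_{I_0}$. So $\rk\bG_0\geq c(I_0)-1$, and likewise $\rk\bG_i\geq c(I_i)-|I_0|-1$ for $i=1,2$. It is thus enough to partition $[n]\setminus\{j\}$ so that
\begin{align}\label{partition}
c(I_0)>K,\qquad c(I_1),c(I_2)>13K+|I_0|.
\end{align}

If $\bF$ is nonsingular, then $R$ equations cut the cone $Z_{[n]}$ down to the origin. Hence $\rk\bF\geq n-R\geq 31K$, and \eqref{codim} gives $c(I)>|I|-2R$. We take $|I_0|=K+2R$ and $|I_1|,|I_2|\geq14K+4R$. This is possible, since $K\geq4R$ implies $29K+10R+1\leq32K$.

In the general case we first observe that any $I$ with $c(I)\geq k$ has a subset $I'$ of size $O_{k,d,R}(1)$ with $c(I')\geq k$. Indeed, suppose that $I'$ works for $k-1$. By Bézout's theorem $Z_{I'}$ has $O_{k,d,R}(1)$ irreducible components. On each component of codimension $k-1$ some $R\times R$ minor with columns in $I$ does not vanish identically, and we add these columns to $I'$. By \eqref{codim}, the complement of any bounded set has large $c$ once $\rk\bF$ is large. So we can choose $I_0$ and then $I_1$ of bounded size, and let $I_2$ consist of the remaining indices. This gives \eqref{partition}.
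\end{proof}

\begin{lemma}[Control by one variable]\label{control}
Let $f_1,\dots,f_n:[X]\to\mathbb{R}$ satisfy $|f_i|\leq1$ for $i\neq j$. Then
\begin{align*}
|\Sigma(f_1,\dots,f_n)|\lessapprox X^{n-Rd}\|f_j\|_u^{1/26}\|f_j\|_1^{25/26}.
\end{align*}
\end{lemma}
\begin{proof}
We may assume that $\|f_j\|_1=1$. Arrange the variables as in Lemma \ref{blocks} and let $f(t,\bu)$ be the product of the weights that belong to $t$ and $\bu$. Put
\begin{align*}
H_{\ba}(\by,\bz)=\EE_{t,\bu}f(t,\bu)e\bigl(\ba\cdot(\bF(t,\bu,\by,\bz)-\bN)\bigr),\qquad H=\int_{\mathbb{T}^R}H_{\ba}\,d\ba.
\end{align*}
The function $H$ is real, and $X^{-n}\Sigma$ is its average against the product of a function of $\by$ and a function of $\bz$, both bounded by $1$. Two applications of Cauchy's inequality give
\begin{align}\label{cycle}
|X^{-n}\Sigma|^4\leq\EE_{\by_0,\by_1,\bz_0,\bz_1}\prod_{i,k\in\{0,1\}}H(\by_i,\bz_k)\leq\int_{\mathbb{T}^{4R}}|C|\,d\ba_{00}\,d\ba_{01}\,d\ba_{10}\,d\ba_{11},
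\end{align}
where $C=\EE\prod_{i,k}H_{\ba_{ik}}(\by_i,\bz_k)$. We estimate $C$ in two ways.

Let $M(\ba)^2=\EE_{\by,\bz}|H_{\ba}(\by,\bz)|^2$. The factors with indices $00$ and $11$ have no variable in common, and neither do the other two. So Cauchy's inequality gives
\begin{align}\label{bound1}
|C|\leq\prod_{i,k}M(\ba_{ik}).
\end{align}
Averaging over $t$ first shows that $M(\ba)\leq\|f_j\|_u$. By orthogonality
\begin{align*}
\int_{\mathbb{T}^R} M(\ba)^2d\ba\leq\EE_{t,t'}|f_j(t)f_j(t')|\;\EE_{\bu,\bu',\by,\bz}1_{\bF(t,\bu,\by,\bz)=\bF(t',\bu',\by,\bz)}.
\end{align*}
For fixed $t,t'$ the equations on the right have leading forms $\bG_0$. The inner average is therefore at most $\int W_{\bG_0}$, which is $\lessapprox X^{-Rd}$ by Lemma \ref{birch}. It follows that
\begin{align}\label{moment}
\int_{\mathbb{T}^R} M(\ba)^{28/13}d\ba\lessapprox X^{-Rd}\|f_j\|_u^{2/13}.
\end{align}

For the second estimate we put
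\begin{align*}
\bbe_1=\ba_{00}+\ba_{01},\qquad\bbe_2=\ba_{10}+\ba_{11},\qquad\bbe_3=\ba_{00}+\ba_{10}.
\end{align*}
Expand the four factors of $C$, using variables $(t_{ik},\bu_{ik})$. The product of the four weights has mean absolute value at most $1$. Fix these variables, and fix also $\by_1$ and $\bh=\bz_1-\bz_0$. Then $\bz_0$ runs over a box, and up to a function of $\bz_0$ the phase is
\begin{align*}
\ba_{00}\cdot\bF(t_{00},\bu_{00},\by_0,\bz_0)+\ba_{01}\cdot\bF(t_{01},\bu_{01},\by_0,\bz_0+\bh).
\end{align*}
Its part of degree $d$ in $(\by_0,\bz_0)$ is $\bbe_1\cdot\bF(0,\mathbf{0},\by_0,\bz_0)$. Cauchy's inequality in $\bz_0$ removes the function of $\bz_0$ and leaves a phase with leading part $\bbe_1\cdot\bG_1$. Thus $|C|^2\ll W_{\bG_1}(\bbe_1)$, and by symmetry
\begin{align}\label{bound2}
|C|^2\ll\min\bigl\{W_{\bG_1}(\bbe_1),W_{\bG_1}(\bbe_2),W_{\bG_2}(\bbe_3)\bigr\}.
\end{align}

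A weighted geometric mean of \eqref{bound1} and \eqref{bound2} gives
\begin{align*}
|C|\ll\bigl(W_{\bG_1}(\bbe_1)W_{\bG_1}(\bbe_2)W_{\bG_2}(\bbe_3)\bigr)^{1/13}\prod_{i,k}M(\ba_{ik})^{7/13}.
\end{align*}
We use $\ba=\ba_{00}$ and $\bbe_1,\bbe_2,\bbe_3$ as coordinates on $\mathbb{T}^{4R}$. For fixed $\bbe_1,\bbe_2,\bbe_3$ each $\ba_{ik}$ is a translate of $\pm\ba$, so by Hölder's inequality the integral over $\ba$ of the last product is bounded by \eqref{moment}. Each of the other three integrals is $\lessapprox X^{-Rd}$ by Lemmas \ref{birch} and \ref{blocks}. Hence \eqref{cycle} is $\lessapprox X^{-4Rd}\|f_j\|_u^{2/13}$, and we take fourth roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\Sigma_j=\Sigma(\cT_1,\dots,\cT_j,a_{j+1},\dots,a_n)$. Since the $a_i$ and $\cT_i$ are non-negative, minorization gives
\begin{align*}
\Sigma_{j-1}\geq\Sigma_j+\Sigma(\cT_1,\dots,\cT_{j-1},\nu_j-\cT_j,a_{j+1},\dots,a_n).
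\end{align*}
By Lemma \ref{control} the last term is $\lessapprox\delta^{1/26}X^{n-Rd}$ in absolute value. We sum over $1\leq j\leq n$.
\end{proof}

\section{From Sieve Weights to Rough Numbers}
Fix a small absolute constant $\eta>0$ and put
\begin{align*}
w=\exp(\sqrt L),\qquad z=X^{1/8},\qquad y=X^{1/3-3\eta},\qquad D=X^{1/2-2\eta}.
\end{align*}
Let $\rho$ be the indicator function of the integers with no prime factor below $w$, and let $V=\prod_{p<w}(1-1/p)$. In this section $J$ denotes any subinterval of $[cX,X]$, where $c>0$ is fixed.

We need two standard facts about polynomials modulo one.

\begin{lemma}\label{weyl}
Let $k\geq1$, $Y\geq1$, and $0<\delta<1/2$. Let $g$ be a real polynomial of degree at most $k$ in which $m^k$ has coefficient $\alpha$. Let $C$ be large in terms of $k$.
\begin{enumerate}
\item If $|\sum e(g(m))|\geq\delta Y$, the sum being over at most $Y$ consecutive integers, then $\|r\alpha\|\leq\delta^{-O(1)}Y^{-k}$ for some integer $1\leq r\leq\delta^{-O(1)}$.
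\item Suppose that $\|g(m)\|\leq\epsilon\leq\delta^C$ for at least $\delta Y$ integers $0<|m|\leq Y$, and that $Y\geq\delta^{-C}$ or $g(m)=\alpha m^k$. Then $\|r\alpha\|\leq\epsilon\delta^{-O(1)}Y^{-k}$ for some integer $1\leq r\leq\delta^{-O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Lemmas 4.4 and 4.5 of \cite{gt2}. In the second part, if $g$ is a monomial and $Y<\delta^{-C}$, take $r=|m|^k$ for one of the given $m$.
\end{proof}

With $k$, $g$, and $\alpha$ as in this lemma, we call $g$ \emph{major} if $\|r\alpha\|\lessapprox X^{-k}$ for some integer $1\leq r\lessapprox1$.

\begin{lemma}[Type I and II sums]\label{types}
Each of the following conditions implies that $g$ is major.
\begin{enumerate}
\item With $P\subset[X]$ running over arithmetic progressions of difference $q$, we have
\begin{align*}
\sum_{q\leq X^{9/10}}\tau(q)\max_P\Bigl|\sum_{m\in P}e(g(m))\Bigr|\gtrapprox X.
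\end{align*}
\item We have
\begin{align*}
\Bigl|\sum_q\lambda_q\sum_{\substack{m\sim M,\ l\sim N\\ ml\in J,\ ml\equiv a\,(q)}}b_mc_l\,e(g(ml))\Bigr|\gtrapprox X.
\end{align*}
Here $a=\pm2$, $MN\asymp X$, $|b_m|,|c_m|\lessapprox\tau(m)^{O(1)}$, and $|\lambda_q|\leq1$. Every $q$ in the support of $\lambda$ is odd and factors as $q_1q_2$ with $q_1\leq MX^{-\eta}$ and $q_2\leq X^{1/2}/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, a dyadic decomposition and Cauchy's inequality give a $Q$ such that the inner sum is $\gtrapprox X/Q$ for $\gtrapprox Q$ moduli $q\sim Q$. By Lemma \ref{weyl}(1) and the pigeonhole principle, there is one $r\lessapprox1$ with $\|r\alpha q^k\|\lessapprox(Q/X)^k$ for $\gtrapprox Q$ of them. Now Lemma \ref{weyl}(2) applies.

In the second case we fix one factorisation of each $q$ and restrict to $q_1\sim Q_1$, $q_2\sim Q_2$. Both $Y=N/(Q_1Q_2^2)$ and $H=M/Q_1$ are $\gg X^\eta$. Cauchy's inequality in $(q_1,l)$ gives
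\begin{align}\label{afterCS}
\sum_{q_1,q_2,q_2'}\sum_{m,m'}|b_mb_{m'}|\,|S|\gtrapprox\frac{M^2N}{Q_1},\qquad S=\sum_le\bigl(g(ml)-g(m'l)\bigr).
\end{align}
Here $l\sim N$ satisfies $ml,m'l\in J$, $ml\equiv a\ (q_1q_2)$, and $m'l\equiv a\ (q_1q_2')$. Write $q_2=su$ and $q_2'=su'$ with $(u,u')=1$. As $a$ is coprime to the moduli, $S$ is empty unless $m=m'+q_1sh$ for an integer $h$. In that case $l$ runs over a progression of difference $q_1suu'$ with $O(sY)$ terms. Using $|b_mb_{m'}|\leq|b_m|^2+|b_{m'}|^2$, we see that a given $s$ contributes to \eqref{afterCS}
\begin{align*}
\lessapprox\frac{Q_1Q_2^2}{s^2}\cdot M\Bigl(1+\frac Hs\Bigr)\cdot sY=\frac{M^2N}{Q_1}\Bigl(\frac1{sH}+\frac1{s^2}\Bigr).
\end{align*}
So \eqref{afterCS} remains true when it is restricted to a single $s\lessapprox1$.

The tuples $(q_1,u,u',m',h)$ now lie in a box whose sides have orders $Q_1,Q_2,Q_2,M,H$. Its size is $\asymp Z=Q_2^2M^2$, and $ZY=M^2N/Q_1$. The sum of $|b_mb_{m'}|^2$ over the box is $\lessapprox Z$. By Cauchy's inequality, $|S|\gtrapprox Y$ for $\gtrapprox Z$ tuples. Lemma \ref{weyl}(1) and the pigeonhole principle give one $r\lessapprox1$ such that
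\begin{align*}
\bigl\|r\alpha(q_1suu')^k\bigl((m'+q_1sh)^k-m'^k\bigr)\bigr\|\lessapprox Y^{-k}
\end{align*}
for $\gtrapprox Z$ tuples. We apply Lemma \ref{weyl}(2) in $h$ and absorb the powers of $s$ into the multiplier. After another use of the pigeonhole principle there is one $r'\lessapprox1$ with
\begin{align*}
\|r'\alpha q_1^{2k}u^ku'^k\|\lessapprox(YH)^{-k}
\end{align*}
for $\gtrapprox Q_1Q_2^2$ triples $(q_1,u,u')$. Three applications of the monomial case, in $q_1$, $u$, and $u'$, give $r''\lessapprox1$ with $\|r''\alpha\|\lessapprox(YHQ_1^2Q_2^2)^{-k}=(MN)^{-k}$.
\end{proof}

Besides the primes we have to sieve products of three primes. Let $\pi_1$ and $\pi_2$ be the indicator functions of the primes in $[z,y)$ and $[y,\infty)$. With $*$ denoting Dirichlet convolution, put
\begin{align*}
\pi_0=\tfrac14\pi_1+\tfrac16\pi_2,\qquad E=\pi_0*\pi_2*\pi_2,
\end{align*}
so that $0\leq E\leq1$. The densities of $f=1_{\mathbb{P}}$ and $f=E$ are
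\begin{align*}
\phi_{1_{\mathbb{P}}}(t)=\frac1{\log t},\qquad\phi_E(t)=\sum_{p_1p_2\leq t/y}\frac{\pi_0(p_1)\pi_2(p_2)}{p_1p_2\log(t/p_1p_2)}.
\end{align*}
Both have size and total variation $O(1/L)$ on $[cX,X]$. For both functions and any fixed $\epsilon>0$ we have
\begin{align}\label{BV}
\sum_{q\leq X^{1/2-\epsilon}}\max_{(b,q)=1}\Bigl|\sum_{\substack{m\in J\\ m\equiv b\,(q)}}f(m)-\frac1{\varphi(q)}\int_J\phi_f(t)\,dt\Bigr|\ll XL^{-A}.
\end{align}
For the primes this is the Bombieri--Vinogradov theorem. For $E$ it follows from the version for convolutions \cite[Theorem 17.4]{ik} and the prime number theorem. To apply these, split each prime variable into ranges of ratio $1+L^{-B}$ with $B$ large, and use $E\leq1$ near the endpoints of $J$.

We say that a sequence $\lambda_q$ with $|\lambda_q|\leq1$ is \emph{$M_0$-flexible} if every $q$ in its support has $\rho(q)=1$ and, for every $M\in[M_0,X^{1/2}]$, a factorisation
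\begin{align*}
q=q_1q_2,\qquad q_1\leq MX^{-2\eta},\qquad q_2\leq X^{1/2}/M.
\end{align*}
In particular $q\leq D$.

\begin{lemma}[From sieve weights to rough numbers]\label{model}
Let $(f,a,M_0)$ be $(1_{\mathbb{P}},-2,X^{1/3-\eta})$ or $(E,2,X^{1/4})$. Let $\lambda_q$ be $M_0$-flexible and put $\theta(m)=\sum_{q|m}\lambda_q$ and $\Theta=\sum_q\lambda_q/\varphi(q)$. Then
\begin{align*}
\Delta(m)=1_J(m)\rho(m-a)\Bigl(f(m)\theta(m-a)-\frac{\Theta}{V}\phi_f(m)\rho(m)\Bigr)
\end{align*}
satisfies $\|\Delta\|_u\ll L^{-A}$.
\end{lemma}
\begin{proof}
We have $|\theta|\leq\tau$ and $\Theta\ll L$, and so $\|\Delta\|_1\lessapprox1$. The Fundamental Lemma \cite[Lemma 6.8]{cri} provides sieves $\rho^-\leq\rho\leq\rho^+$ with coefficients bounded by $1$ and supported on divisors $q_0\leq X^\eta$ of $\prod_{p<w}p$. For densities of bounded dimension their main terms equal the expected Euler product up to a factor $1+O(e^{-\eta\sqrt L})$.

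We first show that for any $r\lessapprox1$, any $b$, and any interval $J'\subset J$,
\begin{align}\label{APs}
\sum_{\substack{m\in J'\\ m\equiv b\,(r)}}\Delta(m)\ll XL^{-A}.
\end{align}
We may assume that $r$ is even. Since $r<w$, the sum vanishes unless $(b(b-a),r)=1$. In that case we open $\theta$, and for each $q$ we apply $\rho^\pm$ to the non-negative sequence $f(m)$ with $m\equiv b\ (r)$ and $m\equiv a\ (q)$. The moduli $rq_0q\leq rX^{1/2-\eta}$ are distinct, so \eqref{BV} bounds the remainders. Up to $O(XL^{-A})$, the first part of $\Delta$ contributes
\begin{align*}
\frac{\Theta}{\varphi(r)}\prod_{p<w,\ p\nmid r}\Bigl(1-\frac1{p-1}\Bigr)\int_{J'}\phi_f(t)\,dt.
\end{align*}
By the Fundamental Lemma and partial summation, the part that is subtracted contributes
\begin{align*}
\frac{\Theta}{rV}\prod_{p<w,\ p\nmid r}\Bigl(1-\frac2p\Bigr)\int_{J'}\phi_f(t)\,dt
\end{align*}
with the same error. These two expressions are equal, which proves \eqref{APs}.

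Next let $g$ have degree at most $k\geq1$. We claim that
\begin{align}\label{inverse}
\Bigl|\sum_m\Delta(m)e(g(m))\Bigr|\gtrapprox X\quad\Longrightarrow\quad g\text{ is major}.
\end{align}
We treat the two parts of $\Delta$ separately. The non-negative function $\rho^+-\rho$ has mean $O(L^{-A})$ along both $m-a$ and $m(m-a)$. By Cauchy's inequality and the moments of $\tau$ we may therefore replace $\rho(m-a)$ by $\rho^+(m-a)$ in the first part, and $\rho(m)\rho(m-a)$ by $\rho^+(m(m-a))$ in the second. After partial summation the second part is covered by Lemma \ref{types}(1).

In the first part the moduli are $q_0q$, and only odd ones contribute. Absorbing $q_0$ into $q_1$, we see that they factor as required in Lemma \ref{types}(2) for every $M\in[M_0,X^{1/2}]$. If $f=E$, then $f$ is the convolution of $\pi_2$ and $\pi_0*\pi_2$, both supported on $[y,\infty)$. We split dyadically, let $M\geq y/2$ be the smaller range, and apply Lemma \ref{types}(2). If $f=1_{\mathbb{P}}$, we pass to the von Mangoldt function by partial summation, the prime powers being negligible. We then use Vaughan's identity with both parameters equal to $X^{1/3}$. Its Type I sums have a coefficient of length at most $X^{1/3}$. They lead to progressions of difference at most $X^{5/6}$ and are covered by Lemma \ref{types}(1). The remaining sums are bilinear, with smaller range $X^{1/3}\ll M\leq X^{1/2}$, and are covered by Lemma \ref{types}(2). This proves \eqref{inverse}.

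Finally we show by induction on $k$ that the left side of \eqref{inverse} cannot hold for large $X$. If it holds, then $g$ is major. So for any fixed $B$ we can split $J$ into $\lessapprox1$ progressions of difference $r\lessapprox1$, on each of which $e(\alpha m^k)$ varies by $O(L^{-B})$. If $B$ is large, one of these progressions $P$ satisfies
\begin{align*}
\Bigl|\sum_{m\in P}\Delta(m)e\bigl(g(m)-\alpha m^k\bigr)\Bigr|\gtrapprox X.
\end{align*}
For $k=1$ this contradicts \eqref{APs}. For $k\geq2$ we expand $1_P$ into linear phases. Its Fourier transform has $L^1$-norm $O(L)$, so we contradict the case $k-1$.
\end{proof}

\section{From Rough Numbers to Local Densities}
We now count solutions weighted by the normalised model
\begin{align*}
\cT(m)=V_2^{-1}\rho(m)\rho(m+2),\qquad V_2=\frac12\prod_{2<p<w}\Bigl(1-\frac2p\Bigr)=\prod_{p<w}\vol\mathcal{U}_p.
\end{align*}

\begin{lemma}\label{count}
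Uniformly in $\bN$ we have $\sigma_p(\bN)=1+O(p^{-3})$ and
\begin{align*}
\sum_{\substack{\bx\in X\mathcal{B}\\ \bF(\bx)=\bN}}\cT(x_1)\cdots\cT(x_n)=X^{n-Rd}\bigl(\mathfrak{S}(\bN)\mathfrak{J}(X^{-d}\bN)+O(L^{-A})\bigr).
\end{align*}
The functions $\sigma_p$ and $\mathfrak{J}$ are continuous on $\mathbb{Z}_p^R$ and $\mathbb{R}^R$ respectively.
\end{lemma}
\begin{proof}
Write $\mathfrak{J}=\mathfrak{J}(X^{-d}\bN)$ and $Q=X^{1/(2R+4)}$. Let $\psi:\mathbb{Z}^n\to\mathbb{C}$ have period $q$ and satisfy $|\psi|\leq1$. For $\bb\in(\mathbb{Z}/r\mathbb{Z})^R$ with $(\bb,r)=1$ put
\begin{align*}
S_\psi(r,\bb)=\EE_{\bx\,(qr)}\psi(\bx)e\bigl(\bb\cdot(\bF(\bx)-\bN)/r\bigr).
\end{align*}
We begin with a version of Birch's theorem with congruence conditions, namely
\begin{align}\label{birchAP}
\sum_{\substack{\bx\in X\mathcal{B}\\ \bF(\bx)=\bN}}\psi(\bx)=X^{n-Rd}\Bigl(\mathfrak{J}\sum_{r,\bb}S_\psi(r,\bb)+O(q^{n+1}/Q)\Bigr).
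\end{align}
By Fourier expansion it is enough to prove this for an additive character $\psi$, with error $O(q/Q)$. Recall that $\rk\bF\geq31K$. Lemma \ref{birch} and a dyadic decomposition show that the complement of $\mathfrak{M}(Q)$ contributes $O(X^{n-Rd}/Q)$, even with absolute values. We enlarge $\mathfrak{M}(Q)$ to the disjoint boxes $\ba=\bb/r+X^{-d}\bg$ with $r\leq Q$ and $|\bg|\leq Q$. Sorting $\bx$ modulo $qr$, we find on these boxes that
\begin{align*}
X^{-n}\sum_{\bx\in X\mathcal{B}}\psi(\bx)e\bigl(\ba\cdot(\bF(\bx)-\bN)\bigr)=S_\psi(r,\bb)I(\bg)+O(qrQ/X),
\end{align*}
where $I(\bg)$ is the inner integral in the definition of $\mathfrak{J}$. The boxes have total measure $O(Q^{2R+1}X^{-Rd})$, so the error is acceptable. Next, $S_\psi(r,\bb)$ vanishes unless $\psi$ has period $r$. In that case Lemma \ref{birch}, with $r$ and $r/2$ in place of $X$ and $Q$, gives
\begin{align}\label{gauss}
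S_\psi(r,\bb)\ll r^{-R-3}.
\end{align}
By \cite[Lemma 5.2]{birch} we also have $I(\bg)\ll(1+|\bg|)^{-R-3}$. Completing the sum and the integral proves \eqref{birchAP}.

For a function $\psi$ of period $p$ let
\begin{align*}
\mu_p(\psi)=\sum_{k\geq0}\sum_{\bb}S_\psi(p^k,\bb)=\lim_{k\to\infty}p^{kR}\,\EE_{\bx\,(p^k)}\psi(\bx)1_{\bF(\bx)\equiv\bN\,(p^k)}.
\end{align*}
If $\psi=\prod_p\psi_p$, where $\psi_p$ has period $p$ and almost all factors are $1$, then the series in \eqref{birchAP} equals $\prod_p\mu_p(\psi_p)$. Let $\chi_p$ be the indicator function of $\mathcal{U}_p^n$. The absolute values of its Fourier coefficients have sum at most $3^n$. So \eqref{gauss} gives
\begin{align*}
\mu_p(1)=1+O(p^{-3}),\qquad\mu_p(\chi_p)=(\vol\mathcal{U}_p)^n+O(p^{-3}).
\end{align*}
As $\sigma_p(\bN)=\mu_p(\chi_p)(\vol\mathcal{U}_p)^{-n}$, the first claim follows. The continuity statements follow from uniform convergence.

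Choose a constant $p_0$ such that for $p\geq p_0$ we have $\mu_p(1)\geq1/2$ and
\begin{align*}
0\leq\omega(p):=1-\mu_p(\chi_p)/\mu_p(1)\leq\min\{1/2,3n/p\}.
\end{align*}
Consider the solutions $\bx\in X\mathcal{B}$ with $\chi_p(\bx)=1$ for all $p<p_0$. Let $q$ be a product of distinct primes $p\geq p_0$. By \eqref{birchAP}, the number of these solutions with $q\mid\prod_ix_i(x_i+2)$ is
\begin{align*}
X^{n-Rd}\Bigl(\mathfrak{J}\prod_{p<p_0}\mu_p(\chi_p)\prod_{p\geq p_0}\mu_p(1)\prod_{p|q}\omega(p)+O(q^{n+1}/Q)\Bigr).
\end{align*}
We sift by the primes in $[p_0,w)$, using the Fundamental Lemma with level $Q^{1/(2n+4)}$. The number of solutions that remain is
\begin{align*}
X^{n-Rd}\Bigl(\mathfrak{J}\prod_{p<w}\mu_p(\chi_p)\prod_{p\geq w}\mu_p(1)+O(L^{-A})\Bigr)=X^{n-Rd}\bigl(V_2^n\,\mathfrak{S}(\bN)\mathfrak{J}+O(L^{-A})\bigr).
\end{align*}
Since $V_2\gg1/L$, this proves the lemma.
\end{proof}

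\section{Proof of Theorem \ref{MT}}
It remains to construct the minorant. We use Chen's weights \cite{chen}, with the cut at $X^{1/3}$ lowered to $y$ as in \cite{ms}.

\begin{lemma}\label{minorant}
Let $J=[cX,c'X]$ with fixed $0<c<c'<1$, and let $X$ be large. There are real functions $\nu$ and $\cT_\nu$ supported on $J$ with the following properties.
\begin{itemize}
\item We have $\nu\leq1_{\mathcal{C}}$ and $\|\nu\|_1\lessapprox1$.
\item For $m\in J$ we have $(5L)^{-2}\,\cT(m)\leq\cT_\nu(m)\lessapprox1$.
\item We have $\|\nu-\cT_\nu\|_u\ll L^{-A}$.
\end{itemize}
\end{lemma}
\begin{proof}
We recall the linear sieve \cite[Chapters 11 and 12]{cri}. Its upper and lower weights of level $D'$ for the primes in $[w,z')$ are $\mu(q)$, restricted to those $q=p_1\cdots p_k$ with $z'>p_1>\dots>p_k\geq w$ that satisfy $p_1\cdots p_{i-1}p_i^3<D'$ for all odd, respectively all even, $i$. Let $\Theta^\pm$ be their sums against $1/\varphi(q)$, and let $s=\log D'/\log z'$. If $\log z'\asymp L$, the linear sieve bounds and Mertens' theorem give
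\begin{align}\label{linear}
0\leq\Theta^+\leq\frac{2+o(1)}{V\log D'}\quad(1\leq s\leq3),\qquad\Theta^-\geq\frac{2\log(s-1)-o(1)}{V\log D'}\quad(2\leq s\leq4).
\end{align}
In these ranges every $q$ in the support has $p_1\cdots p_{i-1}p_i^2\leq D'$ for all $i$. So if $D'=D_1D_2$ with $D_1,D_2\geq1$, then $q=q_1q_2$ with $q_1\leq D_1$ and $q_2\leq D_2$. Indeed, we can assign the primes in order, since a prime $p_i$ that fits into neither factor would violate this inequality.

Let $\theta^-$ be the lower bound sieve of level $D$ for the primes in $[w,z)$. For $z\leq p<y$ let $\theta_p^+$ be the upper bound sieve of level $D/p$ for the same primes. Put
\begin{align*}
\theta_1(m)=\theta^-(m)-\frac12\sum_{\substack{z\leq p<y\\ p|m}}\theta^+_p(m),
\end{align*}
and let $\theta_2$ be the upper bound sieve of level $D$ for the primes in $[w,X^{1/4})$. By the factorisation above, the coefficients of $\theta_2$ are $X^{1/4}$-flexible. Those of $\theta_1$ are $X^{1/3-\eta}$-flexible, because $p<y\leq MX^{-2\eta}$ can be placed in the first factor. Let $\Theta_1,\Theta_2$ be the sums attached to them in Lemma \ref{model}. Let $\xi$ be the indicator function of the integers divisible by $p^2$ for some $p\geq z$. For $m\in J$ we define
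\begin{align*}
\nu(m)&=1_{\mathbb{P}}(m)\rho(m+2)\theta_1(m+2)-E(m+2)\rho(m)\theta_2(m)-\xi(m+2),\\
\cT_\nu(m)&=\frac{\rho(m)\rho(m+2)}{V}\Bigl(\frac{\Theta_1}{\log m}-\Theta_2\,\phi_E(m+2)\Bigr).
\end{align*}
The bounds $\|\nu\|_1\lessapprox1$ and $\cT_\nu\lessapprox1$ are clear. As $\|\xi\|_1\ll1/z$, the third property follows from the two cases of Lemma \ref{model}.

We next check that $\nu$ is a minorant. Let $l\leq X$ have no prime factor below $z$, and let $j(l)$ be the number of its prime divisors in $[z,y)$. Then
\begin{align}\label{chenineq}
1-\tfrac12j(l)-E(l)-\xi(l)\leq1_{\Omega(l)\leq2}.
\end{align}
To see this we may assume that $l$ is squarefree, $\Omega(l)\geq3$, and $j(l)\leq1$. Since $zy^3>X$, we then have $\Omega(l)=3$. So $E(l)=1/2$ if $j(l)=1$, and $E(l)=1$ if $j(l)=0$, which proves \eqref{chenineq}. By the sieve inequalities, $\rho(l)\theta_1(l)$ is at most $1-j(l)/2$ if $l$ has no prime factor below $z$, and at most $0$ otherwise. Also $\rho(m)\theta_2(m)\geq1_{\mathbb{P}}(m)$ on $J$. Together with \eqref{chenineq} for $l=m+2$, these inequalities give $\nu\leq1_{\mathcal{C}}$.

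It remains to bound the model from below. Since
\begin{align*}
\int_{1/8}^{1/3}\frac{d\beta}{\beta(1/2-\beta)}=2\log6,
\end{align*}
the estimates \eqref{linear} give for large $X$
\begin{align*}
\Theta_1\geq\frac{4\log3-2\log6-O(\eta)}{VL}=\frac{2\log(3/2)-O(\eta)}{VL},\qquad0\leq\Theta_2\leq\frac{4+O(\eta)}{VL}.
\end{align*}
For $t\asymp X$, Mertens' theorem gives
\begin{align*}
L\phi_E(t)=\frac14\int_{1/8}^{1/3}\int_{1/3}^{2/3-\beta}\frac{d\gamma\,d\beta}{\beta\gamma(1-\beta-\gamma)}+O(\eta)=\frac{c_*}2+O(\eta),\qquad c_*=\int_{1/8}^{1/3}\frac{\log(2-3\beta)}{\beta(1-\beta)}\,d\beta.
\end{align*}
By concavity $\log(2-3\beta)\leq\log\frac43-\frac14+\frac34(1-3\beta)$, and so
\begin{align*}
c_*\leq\Bigl(\log\frac43-\frac14\Bigr)\log\frac72+\frac34\Bigl(\log\frac83-2\log\frac{21}{16}\Bigr)<0.38.
\end{align*}
As $\log(3/2)>0.405$, we obtain for sufficiently small $\eta$ and all $m\in J$
\begin{align*}
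\frac{\Theta_1}{\log m}-\Theta_2\,\phi_E(m+2)\geq\frac{0.05-O(\eta)}{VL^2}\geq\frac1{25VL^2}.
\end{align*}
Finally $V_2/V^2=2\prod_{2<p<w}(1-(p-1)^{-2})\geq1$, which gives the second property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Write $X\mathcal{B}=J_1\times\dots\times J_n$. Let $a_i$ be the indicator function of $\mathcal{C}\cap J_i$, and let $\nu_i$ and $\cT_i$ be the functions of Lemma \ref{minorant} for $J_i$. Then Proposition \ref{prop} applies with $\delta\ll L^{-A}$ for every $A$. It gives
\begin{align*}
\Sigma(a_1,\dots,a_n)&\geq\Sigma(\cT_1,\dots,\cT_n)-O(X^{n-Rd}L^{-A})\\
&\geq(5L)^{-2n}\,\Sigma(\cT1_{J_1},\dots,\cT1_{J_n})-O(X^{n-Rd}L^{-A}).
\end{align*}
Since $A$ is arbitrary, the theorem follows from Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Hensel's lemma, $\sigma_p(\bN)>0$ if \eqref{system} has a nonsingular solution in $\mathcal{U}_p^n$. Likewise $\mathfrak{J}(\mathbf{t})>0$ if $\bF(\bx)=\mathbf{t}$ has a nonsingular solution in the interior of $\mathcal{B}$, see \cite[section 6]{birch}.

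The conditions in the first part are necessary, because a Chen prime greater than $p^8$ lies in $\mathcal{U}_p$. If they hold, the given local zeros are nonzero and hence nonsingular. We scale the real zero into $(0,1)^n$ and choose $\mathcal{B}$ around it. Then $\mathfrak{S}(\mathbf{0})\mathfrak{J}(\mathbf{0})>0$ by Lemma \ref{count}, and Theorem \ref{MT} gives solutions in $X\mathcal{B}$ for all large $X$.

In the second part, Euler's identity shows that $\nabla F$ vanishes only at the origin. So the continuous function $\sigma_p$ is positive on the compact set $F(\mathcal{U}_p^n)$. Together with $\sigma_p=1+O(p^{-3})$, this gives $\mathfrak{S}(N)\gg1$ for the integers $N$ in question. Choose $\mathcal{B}$ around a point of $(0,1)^n$ at which $F$ takes a value $t>0$, and put $X=\lfloor(N/t)^{1/d}\rfloor$. Then $\mathfrak{J}(X^{-d}N)\to\mathfrak{J}(t)>0$ as $N\to\infty$, and Theorem \ref{MT} applies.
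\end{proof}

\end{document}
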